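\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=2cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof that the Gilmer--Masbaum map is not injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_k$ be the mapping torus of the $k$-th power of a Dehn twist of the $2$-torus. For all $k$ outside two infinite families, Kitaeff decided whether the Gilmer--Masbaum evaluation map is injective on the horizontal graded subspaces of the skein module of $M_k$. We give a shorter proof, which covers every $k\geq 1$: injectivity holds exactly when there is a primitive root modulo $k$. Non-injectivity comes from one identity between two Gauss sums (Section \ref{Sec:Relation}), and injectivity from comparing exponents in a Laurent polynomial (Section \ref{Sec:Indep}).
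\end{abstract}
\maketitle

\section{Introduction}

For a closed oriented $3$-manifold $M$, we write $S(M)$ for the Kauffman bracket skein module of Przytycki (\cite{Prz}) and Turaev (\cite{Tur}), with coefficients in $\Q(A)$. Its generators are the isotopy classes of framed links in $M$, and its relations are
$$L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})\,L,$$
where $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$. These relations preserve the homology class modulo $2$, so $S(M)$ is the direct sum of graded subspaces $S_w(M)$, $w\in H_1(M,\Z/2\Z)$. The dimension of $S(M)$ is finite (\cite{GJS}), and one way to bound it from below is to use quantum invariants.

\subsection{The Gilmer--Masbaum evaluation map}

Let $\UU_0$ be the set of roots of unity of order $2r$, for all $r>1$. Let $\CC^{\UU_0}_{\mathrm{a.e.}}$ be the space of complex functions defined on a cofinite subset of $\UU_0$, modulo equality on a cofinite subset. The field $\Q(A)$ acts on it by pointwise multiplication.

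\begin{definition}[\cite{GilMas}, \cite{Kit}]
The evaluation map $ev_M\colon S(M)\to\CC^{\UU_0}_{\mathrm{a.e.}}$ is the $\Q(A)$-linear map which sends a framed link $L$ to its Witten--Reshetikhin--Turaev invariants $\zeta\mapsto RT_\zeta(M,L)$.
\end{definition}

Gilmer and Masbaum take only odd $r$; we follow Kitaeff in allowing all $r$. By applying the map to each graded subspace, they showed that $\dim S(\Sigma_g\times\mathbb{S}^1)\geq 2^{2g+1}+2g-1$, and Detcherry and Wolff (\cite{DetWol}) proved that equality holds. Such a bound is sharp exactly when the map is injective on every $S_w(M)$. Gilmer (\cite{Gil}) had studied a related question for links in lens spaces, with one root of unity at each level. Kitaeff (\cite{Kit}) showed that injectivity can fail for the manifolds below.

\subsection*{The mapping tori}

Throughout, $k\geq1$ and $M_k$ is the mapping torus of the $k$-th power of the Dehn twist along the meridian of $\TT^2$. Let $x,y\in H_1(M_k,\Z/2\Z)$ be the classes of the meridian and of the longitude of a fibre. By the Wang sequence, they generate
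$$h_k:=\ker\big(H_1(M_k,\Z/2\Z)\to H_1(\mathbb{S}^1,\Z/2\Z)\big)$$
over $\Z/2\Z$, with the single relation $kx=0$.

\subsection*{The horizontal part}

The \emph{horizontal part} of $S(M_k)$ is $\mathcal{H}_k:=\bigoplus_{w\in h_k}S_w(M_k)$. We start from the same description of it as \cite{Kit} does.

\begin{theorem}[{\cite[Corollary 1.7]{GJV}, \cite[Theorem 1.2 and Table 1]{Kin}}]\label{Thm:Kinnear}
The space $\mathcal{H}_k$ is spanned by links contained in a thickened fibre. Its dimension is $\lfloor k/2\rfloor+4$ for odd $k$ and $k/2+5$ for even $k$.
\end{theorem}

By \cite{FroGel}, the skein algebra of $\TT^2$ is spanned by elements $(p,q)_T=(-p,-q)_T$, for $p,q\in\Z$, which are integer combinations of multicurves of class $(p,q)$ modulo $2$. Here $(0,0)_T$ is twice the empty link, $(1,0)_T$ is the meridian and $(0,1)_T$ is the longitude. They satisfy, over $\Z[A^{\pm1}]$,
\begin{equation}\label{eq:FG}
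(p,q)_T\star(p',q')_T=A^{pq'-p'q}(p+p',q+q')_T+A^{p'q-pq'}(p-p',q-q')_T.
\end{equation}
Hence, for $w\in h_k$, the space $S_w(M_k)$ is spanned by the $(p,q)_T$ with $px+qy=w$.

\subsection*{The results}

\begin{theorem}\label{Thm:Main}
The map $ev_{M_k}$ is injective on $S_w(M_k)$ for every $w\in h_k$ if and only if
\begin{equation}\tag{$*$}\label{eq:star}
k\in\{1,2,4\},\quad\text{or}\quad k\in\{\ell^\alpha,2\ell^\alpha\}\ \text{ for an odd prime $\ell$ and some }\alpha\geq1.
\end{equation}
\end{theorem}

Condition \eqref{eq:star} says that there is a primitive root modulo $k$. It fails exactly for the odd $k$ with at least two prime divisors, the multiples of $4$ other than $4$, and the $k\equiv2\pmod 4$ with at least three prime divisors. Kitaeff's main theorem (\cite[Theorem 1.9]{Kit}) is the non-injectivity for these $k$, together with the injectivity for $k=1,2,4,\ell,2\ell$. Theorem \ref{Thm:Main} contains it, and settles the cases $\alpha>1$ left open in \cite[Remark 1.10]{Kit}.

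The general plan is Kitaeff's: express $ev_{M_k}$ through quadratic Gauss sums, then compare with Theorem \ref{Thm:Kinnear}. In \cite{Kit}, this is done by constructing a basis of $\mathcal{H}_k$, evaluating the Gauss sums case by case, and bounding their rank by a count of squares modulo the divisors of $k$. Limits at $1$ and a decomposition over these divisors then show that the bound is attained for square-free $k$.

Our proof needs none of these steps, because it never computes the rank. In Section \ref{Sec:ev}, we span the images of the graded subspaces by $\dim\mathcal{H}_k$ functions in all, so that one relation is enough to destroy injectivity. In Section \ref{Sec:Gauss}, we obtain such a relation from a square root of $1$ modulo $k$ other than $\pm1$, and we rule out all relations under \eqref{eq:star} by a change of variable. Section \ref{Sec:Concl} puts the two together.

Several ingredients have earlier sources. Lemma \ref{Lemma:Trace} merges the formulas of \cite[Section 3]{Kit} into one, by means of the well-known model of the genus one TQFT on odd functions (see \cite{GelUri}, \cite{Kor}). The identity of Proposition \ref{Prop:Relation} is a special case of \cite[Proposition 4.4]{Kit}, for which we give a direct proof. In Proposition \ref{Prop:Indep}, the use of a root of the variable to obtain Laurent polynomials goes back at least to \cite{Gil}, and the growth of Gauss sums is used for a similar purpose in \cite[Lemma 5.1]{Kit}. No result of \cite{Kit} is assumed.

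\section{Computation of \texorpdfstring{$ev_{M_k}$}{ev}}\label{Sec:ev}

Let $\zeta\in\UU_0$ have order $2r$, and put $u:=-\zeta$. The order of $u$ is $r$ for odd $r$ and $2r$ for even $r$. Thus $u$ ranges over the set $\UU$ of roots of unity, other than $1$, whose order is not $2$ modulo $4$. We view functions of $\zeta$ as functions of $u$, and scalars as rational functions of $u=-A$. Since $u^{2r}=u^{r^2}=1$, we may define, for $p,q\in\Z$,
$$G_p(u):=\sum_{j\in\Z/r\Z}u^{kj^2+2pj},\qquad H_{p,q}(u):=\sum_{\substack{j\in\Z/r\Z\\ 2j+q=0}}u^{kj^2+2pj}.$$

We use the following standard facts on the TQFT space $V$ of $\TT^2$, for $r\geq3$ (\cite{BHMV1}, \cite[\S1 and Corollary 4.10]{BHMV2}). There are vectors $f_j\in V$, $j\in\Z/r\Z$, with $f_{-j}=-f_j$, and those with $0<j<r/2$ form a basis. In this range, $f_j$ is $(-1)^{j-1}$ times the core of the solid torus coloured by $j-1$. The skein algebra at $A=\zeta$ has a representation $Z$ on $V$, and the Dehn twist acts by an operator $\tau$, with
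$$Z((1,0)_T)f_j=-(u^{2j}+u^{-2j})f_j,\qquad Z((0,1)_T)f_j=-f_{j+1}-f_{j-1},\qquad \tau f_j=u^{j^2-1}f_j.$$
For a link $L$ in a thickened fibre, $RT_\zeta(M_k,L)$ is $\Tr(\tau^kZ(L))$ times a non-zero number independent of $L$. Other orientation conventions replace $q$ by $-q$ or $A$ by $A^{-1}$, which has no effect on Theorem \ref{Thm:Main}.

Consequently, on $\mathcal{H}_k$, the map $ev_{M_k}$ is the product of a nowhere vanishing function and of the linear map $E$ given by $E(L)=u^k\Tr(\tau^kZ(L))$. The two maps have the same kernel, and we work with $E$.

\begin{lemma}\label{Lemma:Trace}
For $p,q\in\Z$ and $r>\max(2,|q|)$,
$$E((p,q)_T)=(-1)^{p+q}\zeta^{pq}\,\big(\delta_{q,0}\,G_p-H_{p,q}\big).$$
\end{lemma}

\begin{proof}
On the vector space with basis $[j]$, $j\in\Z/r\Z$, consider the operators
$$\iota[j]=[-j],\qquad D[j]=u^{kj^2}[j],\qquad X_{p,q}[j]=(-1)^{p+q}\zeta^{pq}u^{2pj}[j+q].$$
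The map $f_j\mapsto[j]-[-j]$ identifies $V$ with the image of the projector $\frac12(1-\iota)$, and $u^k\tau^k$ with the restriction of $D$. We have
$$\iota D\iota=D,\qquad \iota X_{p,q}\iota=X_{-p,-q},\qquad X_{p,q}X_{p',q'}=\zeta^{pq'-p'q}X_{p+p',q+q'}.$$
So the operators $X_{p,q}+X_{-p,-q}$ preserve $V$ and satisfy \eqref{eq:FG}. On $V$ they equal $Z((p,q)_T)$ for $(p,q)=(0,0),(1,0),(0,1)$, and therefore for all $(p,q)$. Indeed, as $\zeta^4\neq1$, the two products of $(1,0)_T$ and $(0,1)_T$ determine $(1,1)_T$, and \eqref{eq:FG} then gives three-term recurrences in $p$ and in $q$. Using conjugation by $\iota$, we get
$$E((p,q)_T)=\tfrac12\Tr\big(D(X_{p,q}+X_{-p,-q})(1-\iota)\big)=\Tr(DX_{p,q})-\Tr(\iota DX_{p,q}).$$
The first trace is a sum over the $j$ with $j+q=j$, and the second is a sum over the $j$ with $-j-q=j$. In both, the term of index $j$ is $(-1)^{p+q}\zeta^{pq}u^{kj^2+2pj}$.
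\end{proof}

The substitutions $j\mapsto-j$ and $j\mapsto j+t$, for $t\in\Z$, give
\begin{equation}\label{eq:shift}
G_{-p}=G_p,\qquad G_p=u^{kt^2+2pt}\,G_{p+kt},\qquad H_{p,q}=u^{kt^2+2pt}\,H_{p+kt,\,q+2t}.
\end{equation}
Set $\nu_0:=H_{0,0}$, $\nu_1:=H_{1,0}$ and $\mu:=H_{0,1}$. Directly from the definition,
\begin{equation}\label{eq:nu}
H_{p,0}=\begin{cases}1&\text{if $r$ is odd,}\\ 1+(-1)^pu^{kr^2/4}&\text{if $r$ is even.}\end{cases}
\end{equation}
The sum $H_{p,1}$ is empty for even $r$. For odd $r$ it has one term, in which $u^{2j}=u^{-1}$. Thus $\mu\neq0$ and $H_{p,1}=u^{-p}\mu$. By \eqref{eq:shift}, it follows that $H_{p,q}$ is a power of $u$ times
\begin{equation}\label{eq:H}
\mu\quad\text{if $q$ is odd},\qquad\qquad \nu_{(p-kq/2)\bmod 2}\quad\text{if $q$ is even}.
\end{equation}

\begin{proposition}\label{Prop:Image}
For $w\in h_k$, the space $E(S_w(M_k))$ is the span of the following family $\mathcal{F}_w$.
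\begin{itemize}
\item If $w\in\{y,x+y\}$, then $\mathcal{F}_w$ consists of $\mu$ alone.
\item If $w\in\{0,x\}$, then $\mathcal{F}_w$ consists of the $G_p$ with $0\leq p\leq k/2$ and $px=w$, and of the $\nu_\epsilon$ with $\epsilon\in\{0,1\}$ and $\epsilon x=w$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lemma:Trace} and \eqref{eq:H} to the generators $(p,q)_T$ of $S_w(M_k)$. In the first case $q$ is odd, and we get non-zero multiples of $\mu$. In the second case $q$ is even and $px=w$. Since $kx=0$, the generators with $q\neq0$ give, up to non-zero scalars, exactly the $\nu_\epsilon$ with $\epsilon x=w$. Modulo these, $E((p,0)_T)=\pm G_p$. Finally, \eqref{eq:shift} brings $p$ into $[0,k/2]$ without changing $px$.
\end{proof}

\begin{corollary}\label{Cor:Criterion}
The map $ev_{M_k}$ is injective on $S_w(M_k)$ for every $w\in h_k$ if and only if every family $\mathcal{F}_w$ is linearly independent over $\Q(A)$.
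\end{corollary}

\begin{proof}
Together, the families contain $\lfloor k/2\rfloor+1$ Gauss sums, the two functions $\nu_0,\nu_1$, and one copy ($k$ odd) or two copies ($k$ even) of $\mu$. By Theorem \ref{Thm:Kinnear}, the total is $\sum_{w\in h_k}\dim S_w(M_k)$. Each of the two conditions says that $\sum_{w\in h_k}\dim E(S_w(M_k))$ equals this total.
\end{proof}

\section{Relations between the quadratic Gauss sums over \texorpdfstring{$\Q(A)$}{Q(A)}}\label{Sec:Gauss}

\subsection{A collinearity relation}\label{Sec:Relation}

Set $e:=2$ if $k\equiv2\pmod4$, and $e:=1$ otherwise.

\begin{proposition}\label{Prop:Relation}
If $a,m$ are integers with $a^2=1+mk$, then $G_e=u^{me^2}G_{ae}$ on $\UU$.
\end{proposition}

For instance, $G_1=uG_3$ when $k=8$, and $G_1=uG_4$ when $k=15$.

\begin{proof}
Let $u\in\UU$ have order $c$, and let $d:=\gcd(k,c)$. The value $G_p(u)$ depends only on $p$ modulo $c$.

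If $d\mid e$, choose $t$ with $e+kt\equiv0\pmod c$. Shifting by $t$ and by $at$ in \eqref{eq:shift} gives $G_e=u^{-kt^2}G_0$ and $G_{ae}=u^{-ka^2t^2}G_0$. The identity follows, because $k(a^2-1)t^2=m(kt)^2\equiv me^2\pmod c$.

Suppose that $d\nmid e$. We have $d\neq2e$: this is clear when $4\nmid k$, and it follows from $c\not\equiv2\pmod4$ when $4\mid k$. Hence $d\nmid 2e$, and also $d\nmid2ae$, since $a$ is prime to $k$. Shifting by $t=c/d$, for which $kt\equiv0\pmod c$, gives $G_p=u^{2pc/d}G_p$. So $G_e$ and $G_{ae}$ both vanish at $u$.
\end{proof}

\subsection{Linear independence}\label{Sec:Indep}

\begin{proposition}\label{Prop:Indep}
Assume \eqref{eq:star}, and let $R_p$, $0\leq p\leq k/2$, be polynomials. If $\sum_pR_p(u)G_p(u)$ is bounded on $\UU$, then every $R_p$ is zero.
\end{proposition}

\begin{proof}
Suppose that $P:=\{p\mid R_p\neq0\}$ is not empty. Let $\omega$ be a root of unity whose order is not $2$ modulo $4$, and such that $\omega^k=\omega^{2p}=1$ for all $p\in P$. We claim that the Laurent polynomial
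$$F_\omega(v):=\sum_{p\in P}R_p(\omega v^k)\,v^{-p^2}$$
is zero. Take $v$ of prime order $N>2k$, and $u=\omega v^k$. Then $u\in\UU$, $N$ divides $r$, and $u^{kj^2+2pj}=v^{(kj+p)^2-p^2}$ for $p\in P$. As $k$ is invertible modulo $N$,
$$\sum_{p\in P}R_p(u)G_p(u)=\frac rN\,g\,F_\omega(v),\qquad\text{where } g:=\sum_{n\in\Z/N\Z}v^{n^2}.$$
Here $|g|^2=\sum_hv^{h^2}\sum_nv^{2hn}=N$, so $|F_\omega(v)|\leq C/\sqrt N$ for a constant $C$. Every point of the unit circle is a limit of such $v$ with $N\to\infty$, and the claim follows.

Let $d$ be the largest odd divisor of $k$ which divides every element of $P$. The claim applies whenever $\omega^d=1$. Writing $R_p(u)=\sum_n\lambda_{p,n}u^n$, we get
$$\sum_{p,n}\lambda_{p,n}\,\omega^n\,v^{kn-p^2}=0\qquad\text{on the group }\{(\omega,v)\mid\omega^d=1,\ v\in\CC^\times\}.$$
Distinct characters of a group are linearly independent. So for each pair $(p,n)$ with $\lambda_{p,n}\neq0$, there is another such pair $(p',n')$ with $n'\equiv n\pmod d$ and $kn'-p'^2=kn-p^2$. Then $p'\neq p$, and $kd$ divides $p'^2-p^2$. In other words,
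\begin{equation}\label{eq:partner}
\text{for each $p\in P$ there is $p'\in P\setminus\{p\}$ with }\ (p'/d)^2\equiv(p/d)^2\pmod{k/d}.
\end{equation}

If $k\neq4$, then $k/d$ is $\ell^\beta$ or $2\ell^\beta$, with $\ell$ an odd prime and $\beta\geq0$. By maximality of $d$, we can choose $p\in P$ with $p/d$ prime to $\ell^\beta$. Now \eqref{eq:partner} gives $p'/d\equiv\pm p/d$ modulo $\ell^\beta$, and also modulo $2$ when $k$ is even. Thus $p'\equiv\pm p\pmod k$, which is impossible for two distinct integers in $[0,k/2]$.

If $k=4$, then $d=1$ and \eqref{eq:partner} forces $P=\{0,2\}$. The claim then applies to both $\omega=1$ and $\omega=i$, and it reads $uR_0(u)+\omega R_2(u)=0$. Hence $R_2=0$, again a contradiction.
\end{proof}

\section{Proof of the main result}\label{Sec:Concl}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
We check the criterion of Corollary \ref{Cor:Criterion}.

\emph{Non-injectivity.} Suppose that \eqref{eq:star} fails. Then there is an integer $a$ with $a^2\equiv1$ and $a\not\equiv\pm1$ modulo $k$. If $4\mid k$, take $a=k/2-1$. Otherwise, $k=k_1k_2$ with $k_1,k_2\geq3$ coprime, and we take $a\equiv1\pmod{k_1}$ and $a\equiv-1\pmod{k_2}$.

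We also have $ae\not\equiv\pm e\pmod k$. Indeed, when $e=2$, both $a$ and $k/2$ are odd, so a congruence $a\equiv\pm1$ modulo $k/2$ would hold modulo $k$. Let $p\in[0,k/2]$ be congruent to $\pm ae$ modulo $k$. Then $p\neq e$, and $px=ex$ because $a$ is odd or $x=0$. So $G_e$ and $G_p$ both occur in $\mathcal{F}_{ex}$, with different indices. They are collinear by Proposition \ref{Prop:Relation} and \eqref{eq:shift}.

\emph{Injectivity.} Suppose that \eqref{eq:star} holds. Since $\mu\neq0$, it is enough to show that any relation
$$\sum_{0\leq p\leq k/2}R_pG_p=Q_0\nu_0+Q_1\nu_1$$
in $\CC^{\UU_0}_{\mathrm{a.e.}}$, with coefficients in $\Q(u)$, is trivial. We may take the coefficients to be polynomials. The right-hand side is then bounded on $\UU$ by \eqref{eq:nu}, so all the $R_p$ vanish by Proposition \ref{Prop:Indep}. Using \eqref{eq:nu} again, the odd values of $r$ give $Q_0+Q_1=0$, and the even values then give $Q_0-Q_1=0$.
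\end{proof}

\begin{remark}
Corollary \ref{Cor:Criterion} also holds, with the same proof, for the original map of \cite{GilMas}, once all functions are restricted to odd $r$. There $\nu_0=\nu_1$, which rules out every odd $k$, and \eqref{eq:shift} gives $G_0=uG_2$ for $k=4$. For $k\neq4$, the proof of Proposition \ref{Prop:Indep} uses only odd $r$. So the original map is injective on all the horizontal graded subspaces if and only if $k=2\ell^\alpha$, with $\ell$ an odd prime and $\alpha\geq0$.
\end{remark}

\end{document}
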